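\documentclass[11pt, letterpaper, onecolumn]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\mbf}[1]{\mathbf{#1}}
\newcommand{\set}[1]{\mathscr{#1}}
\newcommand{\reals}{\mathbb{R}_+}

\title{Lossy Broadcasting with Common Reconstructions:\\ A Short Proof by Guessing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A short proof is given of Timo, Grant and Kramer's characterisation of the rate needed to broadcast two sources to receivers that have complementary side-information and must agree on their reconstructions. Each message instructs the receivers to make one guess, and the transmitter sends a message for which the two guesses are equal and accurate. No quantiser, binning or analysis of decoding errors is required. Self-contained proofs are also given of the joint source-channel version of the theorem and of the optimality of the cut-set bound for small distortions.
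\end{abstract}


\section{Introduction}\label{Sec:1}

\IEEEPARstart{S}{uppose} that a relay has learnt the data $\mbf{X}$ and $\mbf{Y}$ of two users and must complete the exchange with one broadcast. Receiver~$1$ holds $\mbf{Y}$ and wants an approximation $\hat{\mbf{X}}$ of $\mbf{X}$, while receiver~$2$ holds $\mbf{X}$ and wants an approximation $\hat{\mbf{Y}}$ of $\mbf{Y}$. Each receiver must also know which approximation the other has obtained. This requirement is a form of Steinberg's common-reconstruction (CR) constraint~\cite{Steinberg}.

Timo, Grant and Kramer~\cite[Thm.~1]{TGK} found the least rate at which the task can be accomplished\footnote{See also their later journal paper~\cite{TGK-Journal}. All theorem numbers and comparisons in this paper refer to~\cite{TGK}.}. They extended the result to noisy broadcast channels~\cite[Thm.~4]{TGK}, and they deduced that the cut-set bound is tight for small Hamming distortions, even without the CR constraint~\cite[Thms.~2 and~6]{TGK}. Their proofs import a source coding theorem of Kimura and Uyematsu~\cite{Kimura}, a joint source-channel coding theorem of Nayak, Tuncel and G\"und\"uz~\cite{Nayak}, and Gray's theorem on extended Shannon lower bounds~\cite{Gray}.

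In this paper, we prove all four theorems using only the weak law of large numbers and textbook information inequalities. The main simplification comes from reversing the roles of the terminals. In the earlier proof, the transmitter chooses a reconstruction, and one must show that the receivers can identify it. Here the receivers choose: they make a long list of correlated guesses from their side-information alone. The transmitter knows both side-information sequences, so it can see both lists and point to a place where they contain the same accurate guess. It only remains to estimate the chance that one guess succeeds.

\textit{Notation:} All alphabets are finite, and logarithms are to base two. Vectors are written in boldface, and $X_i$ is the $i^{\text{th}}$ symbol of $\mbf{X}$. Once a joint probability mass function (pmf) $p$ has been fixed, the same letter denotes its marginals, its conditionals and their memoryless extensions; for example, $p(\mbf{z}|\mbf{y}) = \prod_i p(z_i|y_i)$. Encoders and decoders may take any value on inputs of probability zero.

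\textit{Paper Outline:} Section~\ref{Sec:2} contains the definitions. Section~\ref{Sec:3} states the theorems and compares our arguments with earlier ones. The proofs occupy Sections~\ref{Sec:4} and~\ref{Sec:5}, and Section~\ref{Sec:6} concludes.


\section{Formal Problem Statement $\&$ Definitions}\label{Sec:2}

Let $(\mbf{X},\mbf{Y})$ consist of $n$ independent and identically distributed (iid) pairs with pmf $q_{XY}$ on $\set{X} \times \set{Y}$. The distortion measures $\delta_1 : \set{X} \times \hat{\set{X}} \to [0,d_{\max}]$ and $\delta_2 : \set{Y} \times \hat{\set{Y}} \to [0,d_{\max}]$ are extended to vectors by averaging over the symbols. As in~\cite{TGK}, every source letter is assumed to have a reconstruction of zero distortion. We treat a pair of reconstructions as one letter:
\begin{equation*}
z = (\hat{x},\hat{y}) \in \set{Z} \triangleq \hat{\set{X}} \times \hat{\set{Y}}\ .
\end{equation*}

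\subsection{Source Coding}

A code of length $n$ has an encoder $f : \set{X}^n \times \set{Y}^n \to \set{M}$ and decoders $\psi_1 : \set{M} \times \set{Y}^n \to \set{Z}^n$ and $\psi_2 : \set{M} \times \set{X}^n \to \set{Z}^n$. With $M \triangleq f(\mbf{X},\mbf{Y})$, the receivers output
\begin{equation}\label{Eqn:Outputs}
\mbf{Z}' = (\hat{\mbf{X}},\tilde{\mbf{Y}}) \triangleq \psi_1(M,\mbf{Y})
\quad\text{and}\quad
\mbf{Z}'' = (\tilde{\mbf{X}},\hat{\mbf{Y}}) \triangleq \psi_2(M,\mbf{X})\ .
\end{equation}
A tilde marks one receiver's copy of the other's reconstruction. The performance of the code is measured by
\begin{equation*}
\Delta_1 \triangleq \mathbb{E}\,\delta_1(\mbf{X},\hat{\mbf{X}})\ ,\quad
\Delta_2 \triangleq \mathbb{E}\,\delta_2(\mbf{Y},\hat{\mbf{Y}})\ ,\quad
P_e \triangleq \max\big\{\Pr[\tilde{\mbf{X}} \neq \hat{\mbf{X}}],\ \Pr[\tilde{\mbf{Y}} \neq \hat{\mbf{Y}}]\big\}\ .
\end{equation*}

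\begin{definition}[Source Coding]
For $(d_1,d_2) \in \reals^2$, let $R_{CR}(d_1,d_2)$ be the least $r \geq 0$ such that, for each $\epsilon > 0$, some code satisfies $\frac{1}{n}\log|\set{M}| \leq r + \epsilon$ and
\begin{equation}\label{Eqn:Requirements}
\Delta_1 \leq d_1 + \epsilon\ ,\quad \Delta_2 \leq d_2 + \epsilon\ ,\quad P_e \leq \epsilon\ .
\end{equation}
Define $R(d_1,d_2)$ in the same way, but without the condition on $P_e$.
\end{definition}

\subsection{Joint Source-Channel Coding}

Now replace the noiseless link by $m = \lfloor \kappa n \rfloor$ uses of a memoryless broadcast channel $q_{UV|W}$, where the bandwidth expansion $\kappa > 0$ is fixed. The encoder produces $\mbf{W} = f(\mbf{X},\mbf{Y}) \in \set{W}^m$, and the outputs in~\eqref{Eqn:Outputs} become $\mbf{Z}' = \psi_1(\mbf{U},\mbf{Y})$ and $\mbf{Z}'' = \psi_2(\mbf{V},\mbf{X})$.

\medskip

\begin{definition}[Joint Source-Channel Coding]
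The pair $(d_1,d_2)$ is \emph{achievable with CR} if, for each $\epsilon > 0$, some code satisfies~\eqref{Eqn:Requirements}. It is \emph{achievable} if this is true without the condition on $P_e$.
\end{definition}

\medskip

Our converses apply to every $n$, and our codes exist for all large $n$. It therefore makes no difference if, as in~\cite{TGK}, one insists that $n$ be large or that $\kappa n$ be an integer.

\subsection{Basic Rate-Distortion Functions}

Let $\set{P}(d_1,d_2)$ be the set of test channels $p_{Z|XY}$ for which $(X,Y) \sim q_{XY}$ and $Z = (\hat{X},\hat{Y})$ satisfy
\begin{equation}\label{Eqn:Single-Letter-Distortion}
\mathbb{E}\,\delta_1(X,\hat{X}) \leq d_1 \quad\text{and}\quad \mathbb{E}\,\delta_2(Y,\hat{Y}) \leq d_2\ .
\end{equation}
This set is non-empty and compact. The conditional rate-distortion function $R_{X|Y}(d_1)$ is the minimum of $I(X;\hat{X}|Y)$ over all $p_{\hat{X}|XY}$ obeying the first constraint in~\eqref{Eqn:Single-Letter-Distortion}. The function $R_{Y|X}(d_2)$ is defined symmetrically.


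\section{Main Results}\label{Sec:3}

The theorems in this section are those of~\cite{TGK}, except that we specify the region of small distortions explicitly. Our contribution lies in the proofs.

\subsection{Main Results for Source Coding}

\begin{theorem}[{\cite[Thm.~1]{TGK}}]\label{Thm:CR}
For every $(d_1,d_2) \in \reals^2$,
\begin{equation}\label{Eqn:CR}
R_{CR}(d_1,d_2) = \min_{p_{Z|XY} \in \set{P}(d_1,d_2)} \max\big\{ I(X;Z|Y),\ I(Y;Z|X) \big\}\ .
\end{equation}
\end{theorem}

\medskip

The proof, in Section~\ref{Sec:4:CR}, gives~\eqref{Eqn:CR} the following meaning. Let receiver~$1$ guess $\mbf{z}$ according to $p(\mbf{z}|\mbf{y})$, and let receiver~$2$ guess according to $p(\mbf{z}|\mbf{x})$. With shared randomness, they can both guess a given $\mbf{z}$ with at least half the \emph{smaller} of these probabilities. The smaller probability corresponds to the \emph{larger} of the two mutual informations, and the rate is the exponent of the number of guesses needed for one success.

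Two other routes to the coding theorem should be compared with this one. The route taken in~\cite{TGK} is that of Kimura and Uyematsu~\cite{Kimura}. It draws a quantiser, divides it into bins, and uses joint typicality to control errors at the encoder and at both decoders. The shortest alternative known to us is to adapt Li and Anantharam's proof of the Wyner-Ziv theorem~\cite[Thm.~3]{Li} to two receivers. There, all three terminals select (reconstruction, message) pairs from a Poisson process, or from a family of exponential variables when the alphabets are finite. The decoding errors are bounded by the Poisson matching lemma. That lemma is needed in its conditional form, because each decoder's rule depends on the message, which itself depends on the process. In our proof, the transmitter draws no sample, the pmfs being sampled do not depend on the shared randomness, and there is no decoding error to bound. In place of the matching lemma, we use only that the first random point to land in a set is uniform on that set.

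The sampling device is not new. It is the correlated sampling of Broder~\cite{Broder}, Kleinberg and Tardos~\cite{Kleinberg}, and Holenstein~\cite{Holenstein}; see~\cite{Bavarian} for an account. Protocols that succeed with exponentially small probability and no communication were related to information costs by Kerenidis \textit{et al.}~\cite{Kerenidis}. Suruga~\cite{Suruga} has used correlated samples from two posteriors, compared with a sample from the joint posterior, to build a zero-message protocol in a study of parallel repetition. We are not aware of an earlier use of these ideas to prove Theorem~\ref{Thm:CR}.

We next turn to Hamming distortion measures. Put $k \triangleq |\set{X}|$, $l \triangleq |\set{Y}|$, $\alpha \triangleq d_1/(k-1)$ and $\beta \triangleq d_2/(l-1)$, taking $\alpha = 0$ if $k = 1$ and $\beta = 0$ if $l = 1$.

\medskip

\begin{definition}[Small Distortions]
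The pair $(d_1,d_2) \in \reals^2$ is \emph{small} if $k\alpha < 1$, $l\beta < 1$ and
\begin{equation}\label{Eqn:Small}
q_{XY}(x,y) - \alpha\, q_Y(y) - \beta\, q_X(x) + \alpha\beta \geq 0 \quad \text{for all } (x,y)\ .
\end{equation}
\end{definition}

\medskip

\begin{theorem}[{cf.~\cite[Thm.~2]{TGK}}]\label{Thm:Small}
For Hamming distortion measures and every small pair $(d_1,d_2)$,
\begin{equation*}
R_{CR}(d_1,d_2) = R(d_1,d_2) = \max\big\{R_{X|Y}(d_1),\ R_{Y|X}(d_2)\big\}\ .
\end{equation*}
\end{theorem}

\medskip

In~\cite{TGK}, this equality is asserted for sources of full support, on and below some surface in the open positive quadrant. To recover that statement, let $q_{\min} > 0$ be the least value of $q_{XY}$. Since $\alpha \leq d_1$, $\beta \leq d_2$ and $q_{\min} \leq 1/(kl)$, every pair with $d_1 + d_2 < q_{\min}$ is small. Hence the surface $d_1 + d_2 = q_{\min}/2$, with $d_1,d_2 > 0$, will do.

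\subsection{Main Results for Joint Source-Channel Coding}

\begin{theorem}[{\cite[Thm.~4]{TGK}}]\label{Thm:JSCC}
The pair $(d_1,d_2) \in \reals^2$ is achievable with CR precisely when some $p_W$ and some $p_{Z|XY} \in \set{P}(d_1,d_2)$ satisfy
\begin{equation}\label{Eqn:JSCC}
I(X;Z|Y) \leq \kappa I(W;U) \quad\text{and}\quad I(Y;Z|X) \leq \kappa I(W;V)\ .
\end{equation}
\end{theorem}

\medskip

Over a noisy channel the transmitter cannot simulate the receivers, so we use the same random points in a more familiar way. The transmitter takes the first point that it accepts, and each receiver takes the first point that passes a threshold test. This is close to the sampling protocol of Braverman and Rao~\cite{Braverman}, with the channel doing the work of their hash functions, as in Tuncel's virtual binning~\cite{Tuncel}. The resulting likelihood ratio also appears in the Poisson matching bound of Rowan, Phan and Khisti~\cite[Thm.~2]{Rowan}, which builds on~\cite[Thms.~3 and~4]{Li}; matching by rejection sampling is studied in~\cite{Phan}. The gain over those methods is more modest than for Theorem~\ref{Thm:CR}: a union bound replaces the matching lemma. We also treat equality in~\eqref{Eqn:JSCC}, including channels of zero capacity, whereas~\cite[Cor.~1]{Nayak} assumes strict inequalities.

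\medskip

\begin{theorem}[{cf.~\cite[Thm.~6]{TGK}}]\label{Thm:JSCC-Small}
For Hamming distortion measures, a small pair $(d_1,d_2)$ is achievable, with or without CR, precisely when some $p_W$ satisfies
\begin{equation}\label{Eqn:JSCC-Cut-Set}
R_{X|Y}(d_1) \leq \kappa I(W;U) \quad\text{and}\quad R_{Y|X}(d_2) \leq \kappa I(W;V)\ .
\end{equation}
\end{theorem}


\section{Source Coding: Auxiliary Results $\&$ Proofs}\label{Sec:4}

\subsection{Two Elementary Lemmas}

Let $(\mbf{Z}(j),T(j))$, $j = 1,2,\ldots$, be iid uniform points of $\set{Z}^n \times [0,1]$, independent of the source. For a pmf $\mu$ on $\set{Z}^n$, let
\begin{equation*}
\Gamma_\mu \triangleq \big\{(\mbf{z},t) : t < \mu(\mbf{z})\big\}\ ,
\end{equation*}
and let $\sigma(\mu)$ be the $\set{Z}^n$-coordinate of the first point that lands in $\Gamma_\mu$.

\medskip

\begin{lemma}[Correlated Sampling]\label{Lem:Sampling}
The vector $\sigma(\mu)$ has pmf $\mu$. Moreover, for all pmfs $\mu,\nu$ and all $\mbf{z}$,
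\begin{equation*}
\Pr\big[\sigma(\mu) = \sigma(\nu) = \mbf{z}\big] \geq \tfrac{1}{2}\min\big\{\mu(\mbf{z}),\ \nu(\mbf{z})\big\}\ .
\end{equation*}
\end{lemma}

\begin{IEEEproof}
The set $\Gamma_\mu$ consists of intervals of total length one. Almost surely some point lands in it, and the first to do so is uniform on it. This gives the first claim. Likewise, the first point in $\Gamma_\mu \cup \Gamma_\nu$ is uniform on a set of length at most two. If it lies in $\{\mbf{z}\} \times [0,\min\{\mu(\mbf{z}),\nu(\mbf{z})\})$, then it is the first point in both $\Gamma_\mu$ and $\Gamma_\nu$.
\end{IEEEproof}

\medskip

The second lemma is the usual single-letter bound. From here on, $Q$ is uniform on $\{1,\ldots,n\}$ and independent of everything else.

\medskip

\begin{lemma}\label{Lem:Single-Letter}
Let $O$ be any finite random variable, and let $\mbf{Z} \in \set{Z}^n$ be a function of $(O,\mbf{Y})$. Then
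\begin{equation*}
n I(X_Q;Z_Q|Y_Q) \leq I(\mbf{X};O|\mbf{Y})\ .
\end{equation*}
The same holds with the two sources interchanged.
\end{lemma}

\begin{IEEEproof}
We have $H(\mbf{X}|\mbf{Y}) = nH(X_Q|Y_Q)$ and, since conditioning reduces entropy,
\begin{equation*}
H(\mbf{X}|O,\mbf{Y}) \leq \sum_{i=1}^n H(X_i|Y_i,Z_i) \leq nH(X_Q|Y_Q,Z_Q)\ .
\end{equation*}
Subtracting gives the result.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{Thm:CR}}\label{Sec:4:CR}

\begin{IEEEproof}[Coding Theorem]
Let $r$ be the minimum in~\eqref{Eqn:CR}, let $p$ be a joint pmf of $(X,Y,Z)$ that attains it, and fix $\epsilon > 0$. Call a triple $(\mbf{x},\mbf{y},\mbf{z})$ with $p(\mbf{x},\mbf{y}) > 0$ \emph{good} if $\delta_1(\mbf{x},\hat{\mbf{x}}) \leq d_1 + \epsilon$, $\delta_2(\mbf{y},\hat{\mbf{y}}) \leq d_2 + \epsilon$ and
\begin{equation}\label{Eqn:Good}
\min\big\{p(\mbf{z}|\mbf{y}),\ p(\mbf{z}|\mbf{x})\big\} \geq 2^{-n(r+\epsilon)}\, p(\mbf{z}|\mbf{x},\mbf{y})\ .
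\end{equation}
The variables $\log\frac{p(Z|X,Y)}{p(Z|Y)}$ and $\log\frac{p(Z|X,Y)}{p(Z|X)}$ have means $I(X;Z|Y) \leq r$ and $I(Y;Z|X) \leq r$. By the law of large numbers, a triple drawn iid from $p$ is good with probability tending to one. Hence
\begin{equation*}
\gamma(\mbf{x},\mbf{y}) \triangleq \sum_{\mbf{z}\,:\,(\mbf{x},\mbf{y},\mbf{z})\text{ good}} p(\mbf{z}|\mbf{x},\mbf{y})
\end{equation*}
satisfies $\Pr[\gamma(\mbf{X},\mbf{Y}) < \frac{1}{2}] \to 0$ as $n \to \infty$.

A \emph{guess} is a pair of maps $a : \set{Y}^n \to \set{Z}^n$ and $b : \set{X}^n \to \set{Z}^n$. It \emph{serves} $(\mbf{x},\mbf{y})$ if $a(\mbf{y}) = b(\mbf{x}) = \mbf{z}$ for some $\mbf{z}$ with $(\mbf{x},\mbf{y},\mbf{z})$ good. Consider the random guess
\begin{equation*}
a(\mbf{y}) \triangleq \sigma\big(p(\cdot|\mbf{y})\big)\ ,\qquad b(\mbf{x}) \triangleq \sigma\big(p(\cdot|\mbf{x})\big)\ .
\end{equation*}
By Lemma~\ref{Lem:Sampling} and~\eqref{Eqn:Good}, it serves $(\mbf{x},\mbf{y})$ with probability at least
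\begin{equation*}
\sum_{\mbf{z}\,:\,(\mbf{x},\mbf{y},\mbf{z})\text{ good}} \tfrac{1}{2}\min\big\{p(\mbf{z}|\mbf{y}),\ p(\mbf{z}|\mbf{x})\big\}
\ \geq\ \tfrac{1}{2}\, 2^{-n(r+\epsilon)}\, \gamma(\mbf{x},\mbf{y})\ .
\end{equation*}
Draw $K = \lceil 2^{n(r+2\epsilon)} \rceil$ independent copies $(a_1,b_1),\ldots,(a_K,b_K)$ of this guess. The probability that none serves $(\mbf{X},\mbf{Y})$ is at most
\begin{equation*}
\lambda_n \triangleq \Pr\big[\gamma(\mbf{X},\mbf{Y}) < \tfrac{1}{2}\big] + \exp\big(-2^{n\epsilon}/4\big) \ \longrightarrow\ 0\ .
\end{equation*}
Fix $K$ guesses for which the same bound holds, and let $a_0$ and $b_0$ both equal one constant vector.

The transmitter sends the index $M$ of a guess that serves $(\mbf{X},\mbf{Y})$, or $M = 0$ if there is none. The receivers output $a_M(\mbf{Y})$ and $b_M(\mbf{X})$. These are always equal, so $P_e = 0$. Furthermore, $\Delta_i \leq d_i + \epsilon + \lambda_n d_{\max}$, and the rate $\frac{1}{n}\log(K+1)$ tends to $r + 2\epsilon$. As $\epsilon$ was arbitrary, $R_{CR}(d_1,d_2) \leq r$.
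\end{IEEEproof}

\medskip

\begin{IEEEproof}[Converse]
Take a code of rate at most $r + \epsilon$ that satisfies~\eqref{Eqn:Requirements}. Apply Lemma~\ref{Lem:Single-Letter}, with $O = M$, to each receiver's own output. Since $H(M) \leq n(r+\epsilon)$, we obtain
\begin{equation*}
I(X_Q;Z'_Q|Y_Q) \leq r + \epsilon \quad\text{and}\quad I(Y_Q;Z''_Q|X_Q) \leq r + \epsilon\ .
\end{equation*}
We also have $\mathbb{E}\,\delta_1(X_Q,\hat{X}_Q) = \Delta_1$, $\mathbb{E}\,\delta_2(Y_Q,\hat{Y}_Q) = \Delta_2$ and $\Pr[Z'_Q \neq Z''_Q] \leq 2P_e$.

The pmf of $(X_Q,Y_Q,Z'_Q,Z''_Q)$ lies in a simplex that does not depend on $n$, so it converges along some sequence of codes with $\epsilon \to 0$. Let $(X,Y,Z',Z'')$ have the limiting pmf, where $Z' = (\hat{X},\tilde{Y})$ and $Z'' = (\tilde{X},\hat{Y})$. By continuity, $(X,Y) \sim q_{XY}$, the constraints~\eqref{Eqn:Single-Letter-Distortion} hold, and
\begin{equation}\label{Eqn:Limit}
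I(X;Z'|Y) \leq r \quad\text{and}\quad I(Y;Z''|X) \leq r\ .
\end{equation}
Finally, $P_e \to 0$ forces $Z' = Z'' = (\hat{X},\hat{Y})$ almost surely. This common value defines a test channel in $\set{P}(d_1,d_2)$, so $r$ is at least the minimum in~\eqref{Eqn:CR}.
\end{IEEEproof}

\medskip

\begin{remark}
Keeping $Z'$ and $Z''$ apart until the last step removes the need for Fano's inequality, the convexity lemma and the continuity of~\eqref{Eqn:CR} in $(d_1,d_2)$, all of which enter the converse in~\cite{TGK}. It amounts to viewing agreement as a per-letter constraint, as Lapidoth, Mal\"ar and Wigger~\cite{Lapidoth} did for the Wyner-Ziv problem. The proof shows that the rate is the same whether the receivers must always agree exactly or may differ in a vanishing fraction of symbols.
\end{remark}

\subsection{Small Distortions and a Proof of Theorem~\ref{Thm:Small}}

We need one test channel that is optimal for both receivers at once. It is the classical backward channel underlying Gray's bounds~\cite{Gray}, and for Hamming distortions it can be written down directly.

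\medskip

\begin{lemma}\label{Lem:Backward}
For Hamming distortion measures and a small pair $(d_1,d_2)$, some $p_{Z|XY} \in \set{P}(d_1,d_2)$ satisfies
\begin{equation*}
I(X;Z|Y) \leq R_{X|Y}(d_1) \quad\text{and}\quad I(Y;Z|X) \leq R_{Y|X}(d_2)\ .
\end{equation*}
\end{lemma}

\begin{IEEEproof}
Let $\mathsf{I}$ and $\mathsf{E}$ denote identity and all-ones matrices. The symmetric stochastic matrices
\begin{equation*}
\mathsf{A} \triangleq (1-k\alpha)\mathsf{I} + \alpha\mathsf{E} \quad\text{and}\quad \mathsf{B} \triangleq (1-l\beta)\mathsf{I} + \beta\mathsf{E}\ ,
\end{equation*}
of orders $k$ and $l$, have inverses $(\mathsf{I} - \alpha\mathsf{E})/(1-k\alpha)$ and $(\mathsf{I} - \beta\mathsf{E})/(1-l\beta)$. View $q_{XY}$ as a $k \times l$ matrix, and set $\pi \triangleq \mathsf{A}^{-1} q_{XY} \mathsf{B}^{-1}$. The entries of $\pi$ are the left sides of~\eqref{Eqn:Small} divided by $(1-k\alpha)(1-l\beta)$. They are non-negative and sum to one.

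Draw $Z = (\hat{X},\hat{Y})$ from $\pi$, and pass $\hat{X}$ and $\hat{Y}$ independently through the channels $\mathsf{A}$ and $\mathsf{B}$ to obtain $X$ and $Y$. Then $(X,Y)$ has pmf $\mathsf{A}\pi\mathsf{B} = q_{XY}$, and~\eqref{Eqn:Single-Letter-Distortion} holds. By symmetry, it suffices to prove the first inequality of the lemma, which is trivial if $k = 1$. For $k \geq 2$, let $F(e) \triangleq h(e) + e\log(k-1)$, where $h$ is the binary entropy function. Our construction gives $H(X|Y,Z) = H(X|\hat{X}) = F(d_1)$, so
\begin{equation*}
I(X;Z|Y) = H(X|Y) - F(d_1)\ .
\end{equation*}
Now $F$ increases on $[0,1-1/k]$, and this interval contains $d_1$ because $k\alpha < 1$. By Fano's inequality, every estimate $X^*$ with $\Pr[X^* \neq X] \leq d_1$ has $H(X|Y,X^*) \leq F(d_1)$. Thus $R_{X|Y}(d_1) \geq H(X|Y) - F(d_1)$.
\end{IEEEproof}

\medskip

\begin{IEEEproof}[Proof of Theorem~\ref{Thm:Small}]
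The derivation of~\eqref{Eqn:Limit} did not use the condition on $P_e$, so it applies with $r = R(d_1,d_2)$. Since $Z'$ contains $\hat{X}$ and $Z''$ contains $\hat{Y}$, it gives the first inequality in
\begin{equation*}
\max\big\{R_{X|Y}(d_1),\ R_{Y|X}(d_2)\big\} \leq R(d_1,d_2) \leq R_{CR}(d_1,d_2)\ .
\end{equation*}
The second holds by definition. By Theorem~\ref{Thm:CR} and Lemma~\ref{Lem:Backward}, the last term is no larger than the first.
\end{IEEEproof}


\section{Joint Source-Channel Coding: Auxiliary Results $\&$ Proofs}\label{Sec:5}

\subsection{Proof of Theorem~\ref{Thm:JSCC}}

\begin{IEEEproof}[Coding Theorem]
Suppose that~\eqref{Eqn:JSCC} holds, and fix $\eta \in (0,1)$. Modify the test channel by replacing $Z$ with a constant whenever an independent coin, of bias $\eta$, shows heads. Each expected distortion grows by at most $\eta d_{\max}$. Conditioning on the coin shows that $I(X;Z|Y)$ and $I(Y;Z|X)$ fall to at most $1-\eta$ times their former values. For the modified test channel, therefore,
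\begin{equation}\label{Eqn:Dichotomy}
I(X;Z|Y) = 0 \quad\text{or}\quad 0 < I(X;Z|Y) < \kappa I(W;U)\ ,
\end{equation}
and similarly for receiver~$2$. Let $p \triangleq q_{XY}\, p_{Z|XY}\, p_W\, q_{UV|W}$.

Attach to each point $(\mbf{Z}(j),T(j))$ of Section~\ref{Sec:4} an independent codeword $\mbf{W}(j) \in \set{W}^m$, drawn iid from $p_W$. The transmitter finds the first index $J$ for which
\begin{equation}\label{Eqn:Encoder}
T(J) < p\big(\mbf{Z}(J)\big|\mbf{X},\mbf{Y}\big)\ ,
\end{equation}
and it sends $\mbf{W} \triangleq \mbf{W}(J)$. Put $\mbf{Z} \triangleq \mbf{Z}(J)$ and $\theta \triangleq |\set{Z}|^{-n}$. Given $(\mbf{X},\mbf{Y})$, the index $J$ is geometric with mean $1/\theta$. The triple $(\mbf{X},\mbf{Y},\mbf{Z})$ is iid according to $p$ by Lemma~\ref{Lem:Sampling}. So is $(\mbf{W},\mbf{U},\mbf{V})$, because $J$ is independent of the codewords.

We show that receiver~$1$ can find $\mbf{Z}$ with error probability at most $\eta + o(1)$. In the first case of~\eqref{Eqn:Dichotomy}, we have $p(\cdot|\mbf{X},\mbf{Y}) = p(\cdot|\mbf{Y})$ almost surely, and the receiver computes $\mbf{Z} = \sigma(p(\cdot|\mbf{Y}))$ unaided. In the second case, where necessarily $\theta < 1$, it outputs $\mbf{Z}(j)$ for the first $j$ that passes the test
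\begin{equation}\label{Eqn:Test}
T(j) < \eta\; p\big(\mbf{Z}(j)\big|\mbf{Y}\big)\, \frac{p\big(\mbf{U}\big|\mbf{W}(j)\big)}{p(\mbf{U})}\ .
\end{equation}
An error requires one of two events.

\textit{(i) The index $J$ fails the test.} By~\eqref{Eqn:Encoder}, this implies
\begin{equation*}
\frac{1}{n}\log\frac{p(\mbf{Z}|\mbf{X},\mbf{Y})}{p(\mbf{Z}|\mbf{Y})} > \frac{1}{n}\log\frac{p(\mbf{U}|\mbf{W})}{p(\mbf{U})} + \frac{\log\eta}{n}\ .
\end{equation*}
The two sides converge in probability to $I(X;Z|Y)$ and $\kappa I(W;U)$. By~\eqref{Eqn:Dichotomy}, the event has probability $o(1)$.

\textit{(ii) Some $j < J$ passes the test.} For fixed $\mbf{y}$ and $\mbf{u}$ of positive probability, a freshly drawn point and codeword pass with a probability that is positive and at most
\begin{equation*}
\sum_{\mbf{z},\mbf{w}} \theta\, p(\mbf{w}) \cdot \eta\, p(\mbf{z}|\mbf{y})\, \frac{p(\mbf{u}|\mbf{w})}{p(\mbf{u})} = \eta\theta\ .
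\end{equation*}
Condition on $(\mbf{X},\mbf{Y},J,\mbf{U})$. The channel acts only on $\mbf{W}(J)$, so each earlier point, with its codeword, is distributed as a fresh one conditioned on rejection by the transmitter. Rejection has probability $1-\theta$. The union bound now shows that the event has probability at most
\begin{equation*}
\mathbb{E}[J-1]\, \frac{\eta\theta}{1-\theta} = \eta\ .
\end{equation*}

Receiver~$2$ is treated in the same way. By the law of large numbers, both distortions of $(\mbf{X},\mbf{Y},\mbf{Z})$ are at most $d_i + \eta d_{\max} + \eta$ with probability tending to one. For large $n$, then, the probability that one of these bounds fails or that some receiver misses $\mbf{Z}$ is at most $3\eta$. There are finitely many inputs to the terminals, and each search ends almost surely. We may thus fix points and codewords for which all searches end and the bound $3\eta$ holds. The resulting code has $P_e \leq 3\eta$ and $\Delta_i \leq d_i + \eta + 4\eta d_{\max}$, where $\eta$ is arbitrarily small.
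\end{IEEEproof}

\medskip

\begin{IEEEproof}[Converse]
Given a code, let $p_W$ be the average of the pmfs of its $m$ channel inputs. Then
\begin{equation*}
nI(X_Q;Z'_Q|Y_Q) \leq I(\mbf{X};\mbf{U}|\mbf{Y}) \leq I(\mbf{W};\mbf{U}) \leq \sum_{i=1}^m I(W_i;U_i) \leq \kappa n I(W;U)\ .
\end{equation*}
The four steps use Lemma~\ref{Lem:Single-Letter}, data processing, the memoryless property of the channel, and the concavity of mutual information in the input pmf. The corresponding bound for receiver~$2$ holds with the same $p_W$. Pass to the limit as in Section~\ref{Sec:4:CR}, along a sequence on which $p_W$ also converges. We obtain~\eqref{Eqn:Single-Letter-Distortion} and
\begin{equation}\label{Eqn:JSCC-Limit}
I(X;Z'|Y) \leq \kappa I(W;U) \quad\text{and}\quad I(Y;Z''|X) \leq \kappa I(W;V)\ .
\end{equation}
Since $P_e \to 0$, we again have $Z' = Z''$ almost surely, which gives~\eqref{Eqn:JSCC}.
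\end{IEEEproof}

\subsection{Proof of Theorem~\ref{Thm:JSCC-Small}}

\begin{IEEEproof}
If $(d_1,d_2)$ is achievable, even without CR, then~\eqref{Eqn:Single-Letter-Distortion} and~\eqref{Eqn:JSCC-Limit} hold, and together they imply~\eqref{Eqn:JSCC-Cut-Set}. Conversely, if~\eqref{Eqn:JSCC-Cut-Set} holds, then the test channel of Lemma~\ref{Lem:Backward} satisfies~\eqref{Eqn:JSCC}. By Theorem~\ref{Thm:JSCC}, the pair is achievable with CR.
\end{IEEEproof}


\section{Conclusion}\label{Sec:6}

The common-reconstruction rate of Timo, Grant and Kramer was obtained by counting the correlated guesses that two receivers need before they agree on an accurate reconstruction (Theorem~\ref{Thm:CR}). The same random points, with a threshold test, gave the noisy-channel result (Theorem~\ref{Thm:JSCC}), and one matrix inversion gave the small-distortion results (Theorems~\ref{Thm:Small} and~\ref{Thm:JSCC-Small}). The guessing code relies on the transmitter knowing all of the side-information, so it does not apply to the general Wyner-Ziv problem with two receivers. Nor do our arguments determine $R(d_1,d_2)$ in general, since without the CR constraint the variables $Z'$ and $Z''$ in~\eqref{Eqn:Limit} need not coincide.


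\end{document}
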